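\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Transversal matroids and the half-plane property]{Transversal matroids, uniform minors, and the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid has the half-plane property if its bases-generating polynomial is stable. Choe, Oxley, Sokal, and Wagner conjectured that every transversal matroid of rank three has this property. We disprove the conjecture by showing that an $n$-point line together with $m$ free points has the half-plane property if and only if $(m-5)(n-4)\le 12$. In higher rank, points in general position are incompatible with any further dependency: a $3$-connected matroid with the half-plane property and a $U_{150,300}$-minor must be uniform. The proof applies a Wronskian inequality to the single-element extensions of a uniform matroid. It also shows that only finitely many non-uniform cosimple paving matroids of rank and corank at least six have the half-plane property, and here six cannot be replaced by five.
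\end{abstract}

\maketitle

\section{Introduction}

A polynomial $p\in\R[x_1,\dots,x_n]$ is \textbf{stable} if it has no zero all of whose coordinates have positive imaginary part. A matroid $M$ has the \textbf{half-plane property} if its bases-generating polynomial
\[
p_M\;=\;\sum_{B\text{ basis of }M}\ \prod_{i\in B}x_i
\]
is stable. Equivalently, $p_M$ is hyperbolic with respect to each point of the positive orthant.

Choe, Oxley, Sokal, and Wagner \cite{COSW} showed that this class of matroids is closed under minors, duals, direct sums and $2$-sums. It contains the regular matroids, whose polynomials are determinants. It also contains the uniform matroids $U_{r,n}$, whose polynomials are the elementary symmetric ones. Wagner and Wei \cite{WW} added the V\'amos matroid, and Amini and Br\"and\'en \cite{AB} an infinite family of its relatives of rank four. Kummer and Sert \cite{KS} determined all members with at most eight elements. We follow Oxley \cite{Oxl} for matroid terminology.

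\begin{Def}
Let $A_1,\dots,A_r$ be subsets of a finite set $E$. The \textbf{transversal matroid} with presentation $(A_1,\dots,A_r)$ is the matroid on $E$ in which a set is independent if its elements can be matched to distinct indices $k$, each element lying in the corresponding $A_k$.
\end{Def}

Uniform matroids are the case $A_1=\dots=A_r=E$. In \cite{COSW} the half-plane property is proved for a larger class of transversal matroids, called nice, and Question~13.17 there asks whether it holds for all of them. On the basis of numerical experiments, Conjecture~13.16 of that paper states:
\begin{center}
\emph{All transversal matroids of rank three have the half-plane property.}
\end{center}
Choe and Wagner \cite{CW} answered the question with a transversal matroid of rank four in which two elements are positively correlated. This obstruction cannot occur in rank three, by a theorem of Wagner \cite{Wag05}, so their example leaves the conjecture untouched. It was taken up again by Tewari \cite{Tew}, who also asked the analogous question for positroids of rank three.

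We show that the conjecture is false. Eight collinear points and nine further points in general position in the plane form a counterexample, and in Section~\ref{sec:three} we find exactly how many points of each kind are allowed. Our main result says that the same tension between special and general position governs arbitrary matroids. In Section~\ref{sec:ext} we prove that a uniform matroid of rank at least $6$ and corank at least $150$ has only trivial single-element extensions with the half-plane property. In Section~\ref{sec:minors} we deduce that a $3$-connected matroid with the half-plane property is uniform as soon as it has a $U_{150,300}$-minor, and we apply these results to lattice path matroids and paving matroids. We begin with two tests for stability.

\section{Wronskians and symmetry}\label{sec:tests}

Both tests reduce the half-plane property to a question in one variable. For a matroid $M$ and a subset $Y$ of its ground set, write
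\[
p_{M,Y}(t)\;=\;\sum_{B\text{ basis of }M}t^{|B\cap Y|}.
\]
The first test is standard; see \cite{COSW} and \cite{CW}.

\begin{Prop}\label{prop:sym}
Let $M$ be a matroid on the disjoint union $X\cup Y$. If $M$ has the half-plane property, then $p_{M,Y}$ has only real roots. The converse holds if all permutations of $X$ and all permutations of $Y$ are automorphisms of $M$.
\end{Prop}

\begin{proof}
Let $P(s,t)$ be the form obtained from $p_M$ by substituting $s$ for the variables in $X$ and $t$ for those in $Y$. The quotients of two points in the open upper half-plane fill $\C\setminus(-\infty,0]$. Hence $P$ is stable exactly when all roots of $P(1,t)=p_{M,Y}(t)$ lie in $(-\infty,0]$. Since the coefficients are nonnegative, this means that all roots are real. Stability of $p_M$ implies that of $P$, which gives the first claim.

The Grace--Walsh--Szeg\H{o} theorem (see \cite{Wag11}) states that if $g$ is symmetric and multiaffine and $z_1,\dots,z_k$ lie in an open half-plane, then $g(z_1,\dots,z_k)=g(z,\dots,z)$ for some $z$ in that half-plane. Under the symmetry assumption we can apply it to $X$ and then to $Y$. This turns a zero of $p_M$ with all coordinates in the upper half-plane into such a zero of $P$.
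\end{proof}

For matroids without symmetry we use the following criterion of Br\"and\'en.

\begin{Thm}[\cite{Bra}, Theorem~5.6]\label{thm:branden}
A nonzero multiaffine polynomial $p\in\R[x_1,\dots,x_n]$ is stable if and only if $\partial_ip\cdot\partial_jp-p\cdot\partial_i\partial_jp$ is nonnegative on $\R^n$ for all $i,j$.
\end{Thm}

\begin{Cor}\label{cor:wronsk}
Let $M$ have the half-plane property, let $e$ be neither a loop nor a coloop, and let $Y$ be a set of elements other than $e$. Then $f=p_{M\setminus e,Y}$ and $h=p_{M/e,Y}$ satisfy
\begin{equation}\label{eq:wronsk}
h(t)f'(t)-f(t)h'(t)\;\ge\;0\qquad\text{for all }t\in\R.
\end{equation}
\end{Cor}

\begin{proof}
We have $p_M=p_{M\setminus e}+x_e\,p_{M/e}$. For $y\in Y$, Theorem~\ref{thm:branden} applied to the pair $e,y$ gives
\[
p_{M/e}\cdot\partial_yp_{M\setminus e}-p_{M\setminus e}\cdot\partial_yp_{M/e}\;\ge\;0 .
\]
Sum over $y\in Y$, then substitute $t$ for the variables in $Y$ and $1$ for the others.
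\end{proof}

\begin{Remark}
For fixed $f$ and $t$, condition \eqref{eq:wronsk} is a linear inequality in the coefficients of $h$. Kummer, Plaumann, and Vinzant \cite[Theorem~2.1]{KPV} use Wronskians in this way to describe the convex cone of interlacers of a hyperbolic polynomial. Linearity is what we need in Section~\ref{sec:ext}, where $f$ is known exactly but the coefficients of $h$ are only known to lie in certain intervals.
\end{Remark}

\section{Transversal matroids of rank three}\label{sec:three}

Let $X$ and $Y$ be disjoint sets of sizes $n\ge3$ and $m\ge1$, and let $L_{n;m}$ be the transversal matroid with presentation $(X\cup Y,\;X\cup Y,\;Y)$. Its bases are the triples that meet $Y$. Geometrically, $X$ is an $n$-point line and $Y$ consists of $m$ points placed freely in the plane.

\begin{Thm}\label{thm:three}
The matroid $L_{n;m}$ has the half-plane property if and only if
\[
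(m-5)(n-4)\;\le\;12 .
\]
In particular, Conjecture~13.16 of \cite{COSW} is false.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:sym}, the half-plane property is equivalent to real-rootedness of
\[
\frac{1}{t}\,p_{L_{n;m},Y}(t)\;=\;m\binom n2+n\binom m2t+\binom m3t^2 .
\]
For $m\le2$ this polynomial has degree at most one, and the stated inequality holds for every $n\ge3$. For $m\ge3$ its discriminant is
\[
\frac{m^2(m-1)n}{12}\Bigl(3(m-1)n-4(m-2)(n-1)\Bigr)
\;=\;\frac{m^2(m-1)n}{12}\Bigl(12-(m-5)(n-4)\Bigr).\qedhere
\]
\end{proof}

\begin{Example}\label{ex:17}
The smallest counterexamples in this family have $17$ elements. For $L_{8;9}$ we find
\[
p_{L_{8;9},Y}(t)\;=\;12\,t\,(21+24t+7t^2),
\]
with roots $0$ and $(-12\pm\sqrt{-3})/7$. We do not know whether a transversal matroid of rank three outside this family gives a smaller counterexample.
\end{Example}

In fact, the conjecture fails for almost every presentation.

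\begin{Cor}
Choose subsets $A_1,A_2,A_3$ of an $N$-element set independently and uniformly at random. The probability that their transversal matroid has the half-plane property tends to zero as $N\to\infty$.
\end{Cor}

\begin{proof}
With probability tending to one, there are eight elements in $(A_1\cap A_2)\setminus A_3$ and nine in $A_1\cap A_2\cap A_3$. The restriction to these elements is $L_{8;9}$.
\end{proof}

\begin{Remark}
The matroids $L_{n;m}$ are lattice path matroids in the sense of \cite{BMN}, and hence positroids \cite{Oh}. So Theorem~\ref{thm:three} gives a negative answer to \cite[Problem~35]{Tew} on positroids of rank three. That preprint also asserts the half-plane property for all lattice path matroids, and explicitly for all $L_{n;m}$. Example~\ref{ex:17} shows that this assertion is incorrect.
\end{Remark}

\section{Extensions of uniform matroids}\label{sec:ext}

By Theorem~\ref{thm:three}, a line with three or four points is compatible with any number of free points in the plane. From rank six on there are no such exceptions.

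\begin{Thm}\label{thm:ext}
Let $M$ be a matroid with the half-plane property, and suppose that $M\setminus e=U_{r,n}$ with $r\ge6$ and $n-r\ge150$. Then one of the following holds:
\begin{enumerate}
\item $e$ is a loop or a coloop;
\item $e$ is parallel to another element;
\item $M=U_{r,n+1}$.
\end{enumerate}
\end{Thm}

The proof follows three lemmas. They reduce a possible counterexample to one of three types and estimate the coefficients of $h$ in Corollary~\ref{cor:wronsk} for each type.

\begin{Def}
Let $M$ be a matroid of rank $r$ on $E\cup\{e\}$ such that $M\setminus e$ is uniform of rank $r$. A set $S\subseteq E$ \textbf{spans $e$} if $e\in\cl(S)$. Let $c$ be the least size of such a set. We call $M$ a \textbf{special extension of type $(r,c)$} if $2\le c\le r-1$.
\end{Def}

The values $c=0$, $c=1$ and $c=r$ mean that $e$ is a loop, that $e$ is parallel to another element, and that $M$ is uniform. Thus Theorem~\ref{thm:ext} says that no special extension of $U_{r,n}$ has the half-plane property.

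\begin{Lemma}\label{lem:span}
Let $M$ be a special extension of rank $r$.
\begin{enumerate}
\item[a)] If $S$ and $S'$ span $e$ and $|S\cup S'|\le r$, then $S\cap S'$ spans $e$.
\item[b)] If $T\subseteq E$ does not span $e$ and $|T|\le r-2$, then there is at most one $y\in E\setminus T$ such that $T\cup\{y\}$ spans $e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In a), the set $S\cup S'$ is independent, so $S\cup S'\cup\{e\}$ contains a unique circuit. This circuit lies in both $S\cup\{e\}$ and $S'\cup\{e\}$.

In b), every such $y$ lies in $\cl(T\cup\{e\})$ by the exchange property. This flat has rank $|T|+1\le r-1$, so it contains at most $|T|+1$ elements of $E$.
\end{proof}

\begin{Lemma}\label{lem:reduce}
A special extension with $r\ge6$ and $|E|-r\ge150$ has a minor that is a special extension of type $(5,2)$, $(5,3)$ or $(6,5)$ and satisfies $|E|=c+151$.
\end{Lemma}

\begin{proof}
Let $M$ have type $(r,c)$ with $r\ge6$, and let $C$ be a $c$-element set that spans $e$. For $g\in E$, a set $S$ spans $e$ in $M/g$ exactly when $S\cup\{g\}$ spans $e$ in $M$.

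If $c\ge3$, take $g\in C$. Then $M/g$ has type $(r-1,c-1)$. If $c=2$, take $g\notin C$. No set $\{g,y\}$ spans $e$, since otherwise Lemma~\ref{lem:span}\,a) would show that $C\cap\{g,y\}$ spans $e$, and this set has at most one element. So $M/g$ has type $(r-1,2)$.

Repeating this step, we reach rank six. If the type is then $(6,5)$ we stop. Otherwise one more step leads to type $(5,2)$ or $(5,3)$. These contractions preserve $|E|-r$, so at the end there are at least $150+r-c\ge151$ elements of $E$ outside a smallest set spanning $e$. Deleting all but $151$ of them does not change the type.
\end{proof}

Now fix a special extension as in the conclusion of Lemma~\ref{lem:reduce}. Write $E=C\cup Y$, where $C$ spans $e$, $|C|=c$ and $|Y|=151$, and put $a=r-c$. The bases of $M/e$ are the $(r-1)$-subsets of $E$ that do not span $e$. None of them contains $C$. For $0\le j\le c-1$, consider the sets $S$ with
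\[
|C\setminus S|=j+1\qquad\text{and}\qquad|S\cap Y|=a+j,
\]
and let $\pi_j\in[0,1]$ be the proportion of these that are bases of $M/e$.

\begin{Lemma}\label{lem:density}
We have $\pi_0=1$. In type $(5,3)$ we have $\pi_2\ge\frac{147}{149}$. In type $(6,5)$ we have $\pi_2\ge\frac{148}{149}$ and $\pi_4\ge\frac{146}{147}$.
\end{Lemma}

\begin{proof}
If $j=0$, then $|S\cup C|=r$. The set $S\cap C$ is too small to span $e$, so $S$ does not span $e$ by Lemma~\ref{lem:span}\,a).

For the other bounds, fix $S\cap C$ and draw the elements of $S\cap Y$ one at a time at random. In type $(5,3)$ with $j=2$, the set $S$ consists of four elements of $Y$. The first two do not span $e$, because $c=3$. By Lemma~\ref{lem:span}\,b), the four together fail to span $e$ with probability at least $\frac{148}{149}\cdot\frac{147}{148}$.

In type $(6,5)$, the four elements present before the last draw do not span $e$, because $c=5$. There are $151-j$ choices for the last element, and at most one of them produces a set spanning $e$. Hence $\pi_j\ge1-1/(151-j)$.
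\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The half-plane property passes to minors, so it suffices to rule out the special extensions in the conclusion of Lemma~\ref{lem:reduce}. Suppose that one of them has the property, and keep the notation above. The polynomials of Corollary~\ref{cor:wronsk} are
\[
f=\sum_{j=0}^{c}\binom cj\binom{151}{a+j}t^{a+j}
\qquad\text{and}\qquad
h=\sum_{j=0}^{c-1}\binom c{j+1}\binom{151}{a+j}\pi_j\,t^{a+j}.
\]
Let $F$ and $H$ be their quotients by $\binom{151}{a}t^a$. Then
\[
F=\sum_{j=0}^c\binom cj\beta_j,\qquad H=\sum_{j=0}^{c-1}\binom c{j+1}\pi_j\beta_j,
\qquad\text{where }\ \beta_0=1,\ \ \beta_j=\frac{152-a-j}{a+j}\,t\,\beta_{j-1}.
\]
Removing a common factor divides the Wronskian by its square. So \eqref{eq:wronsk} gives $t(HF'-FH')\le0$ for $t<0$. Put $G=tF'=\sum_j j\binom cj\beta_j$. Since $t\beta_j'=j\beta_j$, the inequality becomes
\begin{equation}\label{eq:linear}
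\sum_{j=0}^{c-1}\gamma_j\pi_j\;\le\;0\quad\text{for all }t<0,
\qquad\text{where }\ \gamma_j=\binom c{j+1}\beta_j\,(G-jF).
\end{equation}

We evaluate at one rational point for each type. The following values are given to six decimals, with trailing zeros omitted.
\begin{center}\small
\begin{tabular}{c|c|l|c|c}
$(r,c)$ & $t$ & $\beta_1,\dots,\beta_c$ & $F$ & $G$\\ \hline
$(5,2)$ & $-0.05$ & $-1.85,\ 2.7195$ & $0.0195$ & $1.739$\\
$(5,3)$ & $-0.03$ & $-1.49,\ 1.6539,\ -1.45874$ & $0.03296$ & $1.077181$\\
$(6,5)$ & $-0.014$ & $-1.05,\ 0.7301,\ -0.378192,\ 0.155664,\ -0.053029$ & $-0.005629$ & $0.854374$
\end{tabular}
\end{center}
The next table lists the resulting $\gamma_j$, each rounded \emph{down} to three decimals.
\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
$(r,c)$ & $\gamma_0$ & $\gamma_1$ & $\gamma_2$ & $\gamma_3$ & $\gamma_4$\\ \hline
$(5,2)$ & $3.478$ & $-3.182$ & & &\\
$(5,3)$ & $3.231$ & $-4.668$ & $1.672$ & &\\
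$(6,5)$ & $4.271$ & $-9.031$ & $6.319$ & $-1.648$ & $0.136$
\end{tabular}
\end{center}
Use $\pi_j\le1$ for odd $j$ and Lemma~\ref{lem:density} for even $j$. In the three types, the sum in \eqref{eq:linear} is then at least
\begin{align*}
3.478-3.182\;&>\;0.29,\\
3.231-4.668+1.672\cdot\tfrac{147}{149}\;&>\;0.21,\\
4.271-9.031+6.319\cdot\tfrac{148}{149}-1.648+0.136\cdot\tfrac{146}{147}\;&>\;0.003,
\end{align*}
respectively. Each of these contradicts \eqref{eq:linear}.
\end{proof}

\begin{Cor}\label{cor:cover}
Let $M$ be a simple non-uniform matroid of rank $r\ge6$ with the half-plane property. Then $M$ has no restriction isomorphic to $U_{r,r+150}$, and its ground set is a union of at most $\binom{r+150}{r-1}$ hyperplanes.
\end{Cor}

\begin{proof}
Let $Z$ be any maximal set such that $M|Z$ is uniform of rank $r$. There is an element $e\notin Z$. As $M$ is simple and $Z$ is maximal, $M|(Z\cup\{e\})$ is a special extension. Theorem~\ref{thm:ext} therefore gives $|Z|<r+150$. By maximality again, every element of $M$ lies in the closure of an $(r-1)$-subset of $Z$.
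\end{proof}

We have not tried to optimize the constant $150$. The bound on the rank, however, is sharp.

\begin{Example}\label{ex:five}
Let $|X|=5$ and $|Y|=q\ge3$, and let $M_q$ be the matroid on $X\cup Y$ whose bases are all $5$-subsets except $X$. It is a special extension of $U_{5,q+4}$. We claim that it has the half-plane property for every $q$. By Proposition~\ref{prop:sym}, we must show that
\[
p_{M_q,Y}(t)\;=\;\sum_{k=1}^5\binom5k\binom qkt^k
\]
has only real roots. Schur's composition theorem \cite{Sch} states that if $\sum a_kt^k$ has only real roots and $\sum b_kt^k$ has only real roots of one sign, then $\sum k!\,a_kb_kt^k$ has only real roots. We take $(1+t)^q$ as the second polynomial and
\[
\sum_{k=1}^5\binom5k\frac{t^k}{k!}\;=\;\frac{t}{120}\bigl(t^4+25t^3+200t^2+600t+600\bigr)
\]
as the first. The quartic factor takes the values $600,\ -\frac{25}{16},\ 56,\ -400$ at $t=0,\ -\frac52,\ -4,\ -10$, and it is positive near $-\infty$. So it has four real roots, which proves the claim.
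\end{Example}

\section{Uniform minors and paving matroids}\label{sec:minors}

Since the half-plane property is preserved by duality, Theorem~\ref{thm:ext} also controls coextensions when both rank and corank are large. This lets us pass from single-element extensions to arbitrary minors.

\begin{Thm}\label{thm:splitter}
A $3$-connected matroid with a $U_{150,300}$-minor has the half-plane property if and only if it is uniform.
\end{Thm}

\begin{proof}
Uniform matroids have the half-plane property \cite{COSW}. For the converse we use Seymour's Splitter Theorem \cite{Sey} in the following form (see \cite[Chapter~12]{Oxl}). Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, and suppose that $N$ has at least four elements and is neither a wheel nor a whirl. Then there are $3$-connected matroids $N\cong N_0,N_1,\dots,N_k=M$ such that each $N_i$ is a single-element deletion or contraction of $N_{i+1}$.

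Apply this with $N=U_{150,300}$. If $M$ has the half-plane property, then so do all the $N_i$ and their duals. Suppose that $N_i$ is uniform. Its rank and corank are both at least $150$. Being $3$-connected, $N_{i+1}$ is simple and cosimple. If $N_i=N_{i+1}\setminus e$, then Theorem~\ref{thm:ext} shows that $N_{i+1}$ is uniform. If $N_i=N_{i+1}/e$, the same argument applies to the duals. By induction, $M$ is uniform.
\end{proof}

\begin{Cor}
Every matroid with the half-plane property can be built by direct sums and $2$-sums from uniform matroids and from matroids with the half-plane property that have no $U_{150,300}$-minor.
\end{Cor}

\begin{proof}
A matroid that is not $3$-connected is a direct sum or $2$-sum of two matroids isomorphic to proper minors of it \cite[Section~8.3]{Oxl}. The claim follows from Theorem~\ref{thm:splitter} by induction on the number of elements.
\end{proof}

\begin{Example}[Lattice path matroids]
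The bases of a lattice path matroid \cite{BMN} are the sets of north steps of the monotone lattice paths in a region bounded by two such paths. These matroids are transversal. Suppose that the region contains a $150\times150$ square. Fixing the steps before its lower left corner and after its upper right corner gives a $U_{150,300}$-minor. Hence a $3$-connected lattice path matroid with the half-plane property is uniform unless its region is too narrow to contain such a square.
\end{Example}

A matroid of rank $r$ is \textbf{paving} if all of its circuits have at least $r$ elements, and \textbf{sparse paving} if its dual is paving as well. Sparse paving matroids have negatively correlated elements \cite{Jer}, and they include the examples of \cite{WW} and \cite{AB} mentioned in the introduction. Our last result shows that infinite families of such examples exist only in small rank or corank.

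\begin{Thm}\label{thm:paving}
Up to isomorphism, only finitely many non-uniform cosimple paving matroids of rank and corank at least six have the half-plane property. In particular, the same holds for non-uniform sparse paving matroids of rank and corank at least six.
\end{Thm}

\begin{Lemma}\label{lem:hyperplane}
Let $M$ be a cosimple paving matroid of rank six with the half-plane property. Then every hyperplane of $M$ has at most $4\binom{22}{5}+19$ elements.
\end{Lemma}

\begin{proof}
Suppose that $K$ is a larger hyperplane. As $M$ is cosimple, there is a set $Y$ of three elements outside $K$. Every $5$-set $T$ that meets $Y$ is independent and spans a hyperplane other than $K$. So $\cl(T)\cap K$ has rank at most four, and therefore at most four elements.

We can thus choose distinct $z_1,\dots,z_{20}\in K$ such that, for each $i$, the element $z_i$ avoids $\cl(T)$ for all $5$-subsets $T$ of $Y\cup\{z_1,\dots,z_{i-1}\}$ that meet $Y$. Let $N$ be the restriction of $M$ to $Y\cup\{z_1,\dots,z_{20}\}$. A $6$-subset that meets $Y$ is a basis of $N$, as one sees by considering its element $z_i$ of largest index. The other $6$-subsets lie in $K$ and are dependent. Therefore
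\[
p_{N,Y}(t)\;=\;3\binom{20}5t+3\binom{20}4t^2+\binom{20}3t^3\;=\;57\,t\,(816+255t+20t^2).
\]
The quadratic factor has discriminant $-255$, contradicting Proposition~\ref{prop:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Let $M$ be a non-uniform cosimple paving matroid with the half-plane property, of rank $r\ge6$ and corank $\rho\ge6$. We first bound $\rho$. The matroid $M$ has a circuit with exactly $r$ elements. Contracting $r-6$ of them gives a non-uniform paving matroid $M'$ of rank six on $\rho+6$ elements, which is simple and cosimple. By Corollary~\ref{cor:cover} and Lemma~\ref{lem:hyperplane},
\[
\rho+6\;\le\;\binom{156}{5}\left(4\binom{22}{5}+19\right).
\]

Now consider the dual $M^*$, which is simple, non-uniform and of rank $\rho\ge6$. Its hyperplanes are the complements of the circuits of $M$, so they have at most $\rho$ elements. By Corollary~\ref{cor:cover}, the ground set has at most $\rho\binom{\rho+150}{\rho-1}$ elements. This proves the first claim. The second follows because a sparse paving matroid of corank at least three is cosimple.
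\end{proof}

\begin{Remark}
The matroids $M_q$ of Example~\ref{ex:five} and their duals are non-uniform, cosimple and sparse paving. So Theorem~\ref{thm:paving} fails if either the rank or the corank is allowed to be five.
\end{Remark}

\end{document}
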